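# Trivial zeros of Perrin-Riou's $L$-functions via a single determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benois proved that the leading term of Perrin-Riou's Iwasawa $L$-function at a trivial zero is a Bloch–Kato type expression multiplied by the $\mathcal L$-invariant. We give a short proof. Near the trivial character, the Selmer complex with zero local condition at $p$ is a free module placed in one degree. The $L$-function is therefore the determinant of a square matrix, and its leading term can be computed column by column.

**Contents.** Introduction. §1. Preliminaries. §2. The exponential map. §3. The $\mathcal L$-invariant. §4. Special values of $p$-adic $L$-functions.

## Introduction

**0.1.** Extending a construction of Greenberg [G], Benois [Ben2] defined $\mathcal L$-invariants of representations that need not be ordinary. In [Ben1] he showed that these invariants govern the trivial zeros in Perrin-Riou's theory [PR2]. We work in the setting of that theorem. Let $p$ be an odd prime and $V$ a $p$-adic representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, unramified outside a finite set of primes $S\ni p$, such that:

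1) the groups $H^0(V)$, $H^0(V^*(1))$, $H^1_f(V)$ and $H^1_f(V^*(1))$ vanish;

2) $V$ is crystalline at $p$, and $1-p^{-1}\varphi^{-1}$ is semisimple on $\mathbf D_{\rm cris}(V)$;

3) $\mathbf D_{\rm cris}(V)^{\varphi=1}=0$.

Fix an *admissible* subspace $D\subset \mathbf D_{\rm cris}(V)$, that is, a $\varphi$-stable complement of $\mathrm{Fil}^0$. We identify it with the tangent space $t_V=\mathbf D_{\rm cris}(V)/\mathrm{Fil}^0$. By 2),
$$D=D_{-1}\oplus W,\qquad D_{-1}=(\varphi-p^{-1})D,\qquad W=D^{\varphi=p^{-1}}.$$
Put $e=\dim W$, and write $a\mapsto \bar a$ for the projection $D\to W$.

**0.2.** Choose a Galois-stable lattice $T\subset V$, a lattice $N\subset D$, and $h\geq 1$ with $\mathrm{Fil}^{-h}\mathbf D_{\rm cris}(V)=\mathbf D_{\rm cris}(V)$. Let $\omega_N$ and $\omega_T$ generate $\det N$ and $\det T^+$. Let $\omega_B=\Omega_p\,\omega_T$ be any basis of $\det V^+$; if $V$ comes from a motive, one takes a Betti basis. Set
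$$d_+=\dim V^+,\qquad E_p(V,1)=\det(1-\varphi\mid \mathbf D_{\rm cris}(V)),\qquad E_p^*(V,1)=(1-p^{-1})^{-e}E_p(V,1).$$

The theorem relates three objects: the invariant $\mathcal L(V,D)$ (see 3.1), the trivialization $i_{\omega_N,\omega_B,p}$ of the Euler–Poincaré line $\Delta_{\rm EP}(T)$ (see 4.1), and Perrin-Riou's meromorphic function $L_{{\rm Iw},h}(T,N,s)$ (see 4.2). The sign $\sim$ means equality up to a factor in $\mathbb Z_p^\times$. In such formulas a lattice in $\mathbb Q_p$ stands for any of its generators.

**Theorem 0.3.** *Under conditions 1)–3), one has $L_{{\rm Iw},h}(T,N,s)=\kappa s^e+O(s^{e+1})$ near $s=0$, where*
$$\kappa\sim (h-1)!^{\,d_+}\,\mathcal L(V,D)\,E_p^*(V,1)\,\det\Big(\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,\Big|\,D_{-1}\Big)\,\Omega_p\; i_{\omega_N,\omega_B,p}(\Delta_{\rm EP}(T)).$$
*In particular, if $\mathcal L(V,D)\ne0$, the zero at $s=0$ has order exactly $e$ and the special value is $\kappa$.*

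**Remarks 0.4.** 1) The last sentence is Theorem 0.3 of [Ben1]. That theorem has a fourth hypothesis, which excludes certain subquotients of $\mathbf D^\dagger_{\rm rig}(V)$ mapping onto the trivial module. Such a subquotient would make $1$ an eigenvalue of $\varphi$, so this hypothesis follows from 3). The proof in [Ben1] also assumes $H^0(\mathbb Q_p,V^*(1))=0$, which we do not need. The restatement in [Ben1, Theorem 4.3.2] has $\Omega_p$ in the denominator. We prove the form given in its introduction, which is the one independent of $\omega_B$.

2) The case without trivial zeros is due to Perrin-Riou [PR2, Chapitre III]. The proof in [Ben1], and its extension to non-critical points in [Ben3], first determine the cohomology of an Iwasawa-theoretic Selmer complex and show that it is semisimple. This uses the weak Leopoldt conjecture, Poitou–Tate duality over the cyclotomic tower, and a control argument for $\text{Ш}^2$. The formula is then obtained from the descent formalism of [BG] and [Ne]. We replace all these steps by Nakayama's lemma and the determinant of a block triangular matrix. The only global arithmetic input is the acyclicity of $\mathbf R\Gamma_f(V)$, which is already needed to state the theorem.

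3) Several ideas are borrowed. Treating the local condition at $p$ separately from the global cohomology goes back to Perrin-Riou's own construction in [PR2]. The residue coordinates of Lemma 3.1.2 come from [Ben2, §1.5]. Propositions 3.2.1 and 3.2.2 are versions of [Ben1, Propositions 2.1.6 and 3.2.2], and the power series used for the second is the one chosen there. We prove these three statements in full, the second of them by means of Nakamura's formula for the exponential.

**0.5.** Sections 1 and 2 state the standard local results that we quote. Section 3 recalls the $\mathcal L$-invariant and computes two residues. Section 4 writes the $L$-function as a determinant and proves the theorem.

## §1. Preliminaries

### 1.1. $(\varphi,\Gamma)$-modules

**1.1.1.** Write $\Gamma=\mathrm{Gal}(\mathbb Q(\zeta_{p^\infty})/\mathbb Q)=\Delta\times\Gamma_1$, with $\Delta$ finite and $\Gamma_1\simeq\mathbb Z_p$. Let $\chi$ be the cyclotomic character. Fix a topological generator $\gamma$ of $\Gamma$, with component $\gamma_1\in\Gamma_1$, and put
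$$\tilde\gamma=\chi(\gamma)\gamma,\qquad c=(1-p^{-1})\log\chi(\gamma)\in\mathbb Z_p^\times .$$

Let $\mathcal R$ be the Robba ring over $\mathbb Q_p$ in the variable $\pi$, with its usual operators $\varphi,\psi,\gamma$. Let $\mathcal R^+$ be the subring of functions holomorphic on the open unit disc. Put $t=\log(1+\pi)$ and $\partial=(1+\pi)\,d/d\pi$, so that
$$\partial t=1,\qquad \partial\varphi=p\varphi\partial,\qquad \psi\partial=p\partial\psi,\qquad \partial\gamma=\tilde\gamma\partial .$$
For $f\in\mathcal R$, let $\operatorname{res}f$ be the coefficient of $\pi^{-1}$ in $f/(1+\pi)$. It satisfies
$$\operatorname{res}(\varphi f)=\operatorname{res}(\psi f)=\operatorname{res}(\tilde\gamma f)=\operatorname{res}f,\qquad \operatorname{res}(\partial f)=0.\tag{1.1}$$
Finally, put $\Phi_0=\pi$ and $\Phi_n=\varphi^n(\pi)/\varphi^{n-1}(\pi)$ for $n\ge1$. Lazard's interpolation theorem [La] gives
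$$\mathcal R^+/t^h\mathcal R^+\ \simeq\ \prod_{n\ge0}\mathcal R^+/\Phi_n^h\mathcal R^+.\tag{1.2}$$

**1.1.2.** For a $(\varphi,\Gamma)$-module $\mathbf M$, the group $H^1(\mathbf M)$ consists of the classes $\mathrm{cl}(x,y)$ of pairs with $(\gamma-1)x=(\varphi-1)y$, modulo the pairs $((\varphi-1)z,(\gamma-1)z)$. Put $\mathbf D=\mathbf D^\dagger_{\rm rig}(V)$. Then $H^1(\mathbf D)=H^1(\mathbb Q_p,V)$ by [Li]. By [Ber1] and [Ber2, §II.1],
$$t^h\mathcal R\otimes\mathbf D_{\rm cris}(V)\ \subset\ \mathbf D\ \subset\ \mathbf D[1/t]=\mathcal R[1/t]\otimes \mathbf D_{\rm cris}(V).\tag{1.3}$$

### 1.2. Iwasawa cohomology

Put $X=\gamma_1-1$, $\Lambda=\mathbb Z_p[[\Gamma_1]]=\mathbb Z_p[[X]]$ and $\Lambda(\Gamma)=\Lambda[\Delta]$. Let $\mathcal H\subset\mathbb Q_p[[X]]$ be the ring of series converging on the open unit disc, and $\mathcal K$ its fraction field. We work over the localization
$$\mathcal O=\mathcal H_{(X)}\subset\mathcal K .$$
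It is a discrete valuation ring with uniformizer $X$ and residue field $\mathbb Q_p$, and it is flat over $\Lambda$. We make it an $\mathcal H[\Delta]$-algebra by letting $\Delta$ act trivially.

Let $T_\Lambda=\Lambda\otimes T$, where the Galois group acts on $\Lambda$ by the inverse of the tautological character. Put $\mathbf H=\mathcal O\otimes_\Lambda H^1(\mathbb Q_p,T_\Lambda)$, and let $\mathrm{pr}:\mathbf H\to H^1(\mathbb Q_p,V)$ be specialization at $X=0$. Fontaine's description of Iwasawa cohomology, in the form of [KPX, Corollary 4.4.11], identifies $\mathbf H$ with $\mathcal O\otimes_{\mathcal H[\Delta]}\mathbf D^{\psi=1}$. For $y\in\mathbf D^{\psi=1}$ one has ([CC], [Ber2, §I.5])
$$\mathrm{pr}(y)=c\cdot\mathrm{cl}(x,y),\qquad\text{where } x\in\mathbf D^{\psi=0},\quad (\gamma-1)x=(\varphi-1)y.\tag{1.4}$$

The normalizations of the maps in §§1–2 vary in the literature by elements of $\mathbb Z_p^\times$. This has no effect on Theorem 0.3.

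## §2. The exponential map

### 2.1. The Bloch–Kato exponential

The Bloch–Kato local condition at $p$ is a morphism to $\mathbf R\Gamma(\mathbb Q_p,V)$ from the complex
$$\mathbf R\Gamma_f(\mathbb Q_p,V)=\big[\mathbf D_{\rm cris}(V)\xrightarrow{\ d\ }\mathbf D_{\rm cris}(V)\oplus t_V\big],\qquad d(x)=((1-\varphi)x,\ x \bmod \mathrm{Fil}^0),$$
placed in degrees $0$ and $1$. By 3), the inclusion of $t_V[-1]$ in this complex is a quasi-isomorphism. The resulting map $t_V\to H^1(\mathbb Q_p,V)$ is the exponential $\exp$.

We use its description by cocycles [Na, §§2.3, 2.5]. Let $K_n=\mathbb Q_p(\zeta_{p^n})$ and $\iota_n(f\otimes b)=f(\zeta_{p^n}\exp(t/p^n)-1)\otimes\varphi^{-n}(b)$. Suppose that $a\in \mathbf D_{\rm cris}(V)$, that $x\in\mathcal R^+\otimes\mathbf D_{\rm cris}(V)$ is $\Delta$-invariant, and that
$$\iota_n(x)-a\in\mathrm{Fil}^0\big(K_n((t))\otimes\mathbf D_{\rm cris}(V)\big)\qquad\text{for all } n\gg0.$$
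Then
$$\exp(a)=\mathrm{cl}\big((\varphi-1)x,\ (\gamma-1)x\big).\tag{2.1}$$

### 2.2. The large exponential

The $\Lambda(\Gamma)$-module $\mathbb Z_p[[\pi]]^{\psi=0}$ is free with basis $1+\pi$. Perrin-Riou's map [PR1] is defined on the kernel of a map
$$\mathbb Z_p[[\pi]]^{\psi=0}\otimes\mathbf D_{\rm cris}(V)\longrightarrow\bigoplus_i\big(\mathbf D_{\rm cris}(V)/(1-p^i\varphi)\big)(i),$$
and takes values in $\mathbf D^{\psi=1}/H^0(\mathbb Q_p(\zeta_{p^\infty}),V)$. The direct sum and this $H^0$ are finite-dimensional, and by 3) they have no $\Gamma$-invariants. They therefore vanish after tensoring with $\mathcal O$. Identifying $1\otimes a$ with $(1+\pi)\otimes a$, we obtain an $\mathcal O$-linear map
$$\mathrm{Exp}=\mathrm{Exp}_{V,h}:\ \mathcal O\otimes\mathbf D_{\rm cris}(V)\to\mathbf H .$$

We need its value at $X=0$ and Berger's formula for it [Ber2, Theorems II.3 and II.13]. For $a\in\mathbf D_{\rm cris}(V)$,
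$$\mathrm{pr}(\mathrm{Exp}(a))=(h-1)!\,\exp\Big(\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,a\Big).\tag{2.2}$$
If $F\in\mathcal R^+\otimes\mathbf D_{\rm cris}(V)$ satisfies $(1-\varphi)F=(\lambda\cdot(1+\pi))\otimes a$ with $\lambda\in\Lambda(\Gamma)$, then
$$\lambda\,\mathrm{Exp}(a)=(-1)^{h-1}t^h\partial^hF.\tag{2.3}$$

## §3. The $\mathcal L$-invariant

### 3.1. Definition and residues

For $m\ge1$ and $f\in\mathcal R$ put
$$\Theta_m(f)=\frac{(-1)^{m-1}}{(m-1)!}\,t^m\partial^{m-1}f .$$
Let $a\in W$. By the commutation rules of 1.1.1, the map $f\mapsto\Theta_m(f)a$ carries the operators $\varphi,\psi,\tilde\gamma$ to $\varphi,\psi,\gamma$ respectively.

**3.1.1.** We recall the definition from [Ben2], as presented in [Ben1, §3.1]. Put
$$\mathbf F_0=\mathbf D\cap(\mathcal R[1/t]\otimes D),\qquad \mathbf F_{-1}=\mathbf D\cap(\mathcal R[1/t]\otimes D_{-1}).$$
Then $H^1(\mathbf F_0)$ is a subspace of $H^1(\mathbb Q_p,V)$, and
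$$\mathbf F_0/\mathbf F_{-1}=\bigoplus_{i=1}^e\mathcal R\,t^{m_i}a_i$$
for a basis $(a_i)$ of $W$ and integers $m_i\geq1$. Let $u\in\mathcal R^+$ and $v\in\mathcal R^{\psi=0}$ be solutions of
$$(\varphi-1)u=(\tilde\gamma-1)\Big(\frac1\pi+\frac12\Big),\qquad(\tilde\gamma-1)v=(\varphi-1)\frac1\pi .$$
The space $H^1(\mathbf F_0/\mathbf F_{-1})$ has a basis formed by Colmez's classes [C], normalized as follows:
$$\alpha_i^*=(1-p^{-1})\,\mathrm{cl}\Big(\Theta_{m_i}\big(\tfrac1\pi+\tfrac12\big)a_i,\ \Theta_{m_i}(u)a_i\Big),\qquad \beta_i^*=c\cdot\mathrm{cl}\Big(\Theta_{m_i}(v)a_i,\ \Theta_{m_i}\big(\tfrac1\pi\big)a_i\Big).$$
If $z\in H^1(\mathbf F_0)$ has image $\sum(\xi_i\alpha_i^*+\eta_i\beta_i^*)$, put $\rho_f(z)=\sum\xi_ia_i$ and $\rho_c(z)=\sum\eta_ia_i$.

Let $Z\subset H^1(\mathbb Q_p,V)$ be the image of the global classes that are unramified at all primes other than $p$. By 1), the map $\rho_c:Z\cap H^1(\mathbf F_0)\to W$ is bijective. Let $\mathsf L\in\mathrm{End}(W)$ be the endomorphism determined by
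$$\rho_f(z)=\mathsf L\,\rho_c(z)\qquad\text{for all } z\in Z\cap H^1(\mathbf F_0).\tag{3.1}$$
By definition, $\mathcal L(V,D)=\det\mathsf L$.

The coordinates $\rho_f$ and $\rho_c$ are residues. For $x\in\mathbf F_0$, let $\bar x\in t\mathcal R\otimes W$ be its class modulo $\mathbf F_{-1}$, and put $r(x)=\operatorname{res}(t^{-1}\bar x)\in W$. We use the same notation on $\mathbf F_0/\mathbf F_{-1}$. Integrating by parts $m-1$ times gives
$$r(\Theta_m(f)a)=\operatorname{res}(f)\,a\qquad(a\in W).\tag{3.2}$$

**Lemma 3.1.2.** *If $z=\mathrm{cl}(x,y)\in H^1(\mathbf F_0)$, then $\rho_f(z)=(1-p^{-1})^{-1}r(x)$ and $\rho_c(z)=c^{-1}r(y)$.*

*Proof.* By (1.1), $r$ is invariant under $\varphi$ and $\gamma$, so it kills coboundaries. It is therefore enough to check the formulas on $\alpha_i^*$ and $\beta_i^*$. There they follow from (3.2), since
$$\operatorname{res}\tfrac1\pi=\operatorname{res}\big(\tfrac1\pi+\tfrac12\big)=1,\qquad \operatorname{res}u=0,\qquad \operatorname{res}v=\operatorname{res}\psi v=0.\qquad\square$$

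### 3.2. The coordinates of the exponential maps

**Proposition 3.2.1.** *For $a\in D$, the class $\exp(a)$ lies in $H^1(\mathbf F_0)$, and*
$$\rho_f(\exp a)=-\bar a,\qquad\rho_c(\exp a)=0.$$

*Proof.* By (1.2) there is $x\in\mathcal R^+\otimes D$ with $x\equiv\varphi^n(a)\pmod{\Phi_n^h}$ for all $n\ge0$. The ideals $(\Phi_n)$ are $\Gamma$-stable, so after averaging we may assume that $x$ is $\Delta$-invariant. We have $\iota_n(x)-a\in t^hK_n[[t]]\otimes D\subset\mathrm{Fil}^0$, so (2.1) applies.

For $n\geq 1$, the element $\Phi_n$ divides $\varphi(\Phi_{n-1})$. Hence $(\varphi-1)x$ and $(\gamma-1)x$ are both divisible by $\Phi_n^h$ for every $n\ge1$. They therefore lie in $(t/\pi)^h\mathcal R^+\otimes D$, which is contained in $\mathbf F_0$ by (1.3).

For $y$ in this space, $t^{-1}y$ lies in $\pi^{-1}\mathcal R^+\otimes D$, and so $r(y)=\overline{y(0)}$. Since $x(0)=a$, we get $r((\varphi-1)x)=(p^{-1}-1)\bar a$ and $r((\gamma-1)x)=0$. Now apply Lemma 3.1.2. $\square$

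**Proposition 3.2.2.** *For $a\in W$ one can write $\mathrm{Exp}(a)=Xy_a$ with $y_a\in\mathbf H$ such that $\mathrm{pr}(y_a)\in H^1(\mathbf F_0)$ and*
$$\rho_f(\mathrm{pr}\,y_a)=0,\qquad\rho_c(\mathrm{pr}\,y_a)=(h-1)!\,c^{-1}a.$$

*Proof.* Put $G=\gamma(\pi)/\pi\in\mathbb Z_p[[\pi]]^\times$ and $g=(1-p^{-1}\varphi)\log G$. The congruence $G^p\equiv\varphi(G)\pmod p$ shows that $g\in\mathbb Z_p[[\pi]]$. The identity $\prod_{\zeta^p=1}G(\zeta(1+\pi)-1)=\varphi(G)$ shows that $\psi g=0$. Thus $g=\lambda\cdot(1+\pi)$ for some $\lambda\in\Lambda(\Gamma)$. The augmentation of $\lambda$ is $g(0)=c$, so $\lambda$ is invertible in $\mathcal O$.

We have $(1-\varphi)(\log G\otimes a)=g\otimes a$ and $\partial\log G=(\tilde\gamma-1)(1+\frac1\pi)$. Hence (2.3) reads
$$\lambda\,\mathrm{Exp}(a)=(h-1)!\,(\gamma-1)w,\qquad w=\Theta_h\big(1+\tfrac1\pi\big)a .$$
Here $w\in\mathbf F_0^{\psi=1}$, by (1.3) and because $\psi$ fixes $1$ and $1/\pi$. We take $y_a=(h-1)!\,\lambda^{-1}w$.

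The element $x=\Theta_h(v)a\in\mathbf F_0$ satisfies $\psi x=0$ and $(\gamma-1)x=(\varphi-1)w$. So (1.4) gives $\mathrm{pr}(y_a)=(h-1)!\,\mathrm{cl}(x,w)$. By (3.2), $r(x)=0$ and $r(w)=a$, and Lemma 3.1.2 concludes the proof. $\square$

## §4. Special values of $p$-adic $L$-functions

### 4.1. The Euler–Poincaré line

**4.1.1.** Let $Y$ be one of $T_\Lambda$, $T$, $V$. Write $\mathbf R\Gamma_S(Y)$ for its cohomology complex over the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. For a prime $l\neq p$, the unramified condition is $\mathbf R\Gamma_f(\mathbb Q_l,Y)=[Y^{I_l}\xrightarrow{1-\mathrm{Fr}_l}Y^{I_l}]$. The Selmer complex with zero local condition at $p$ is
$$C(Y)=\mathrm{cone}\Big(\mathbf R\Gamma_S(Y)\oplus\bigoplus_{l\in S\setminus\{p\}}\mathbf R\Gamma_f(\mathbb Q_l,Y)\longrightarrow\bigoplus_{l\in S}\mathbf R\Gamma(\mathbb Q_l,Y)\Big)[-1].$$
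It is perfect, and its formation commutes with derived base change along $\Lambda\to\mathbb Z_p\to\mathbb Q_p$. For the Galois cohomology complexes this is standard [Ne, §8.4]. For the unramified terms it follows from $T_\Lambda^{I_l}=\Lambda\otimes T^{I_l}$.

There is a natural map $\delta:\mathbf R\Gamma(\mathbb Q_p,Y)\to C(Y)[1]$. The Selmer complex attached to a local condition $j:P\to\mathbf R\Gamma(\mathbb Q_p,Y)$ is $\mathrm{cone}(\delta\circ j)[-1]$. For $Y=V$, the long exact sequence shows that the kernel of $\delta$ on $H^1(\mathbb Q_p,V)$ is the space $Z$ of 3.1.1.

**4.1.2.** Taking $P=\mathbf R\Gamma_f(\mathbb Q_p,V)$ gives the Bloch–Kato complex $\mathbf R\Gamma_f(V)$. Its cohomology groups are $H^0(V)$, $H^1_f(V)$, $H^1_f(V^*(1))^*$ and $H^0(V^*(1))^*$ (see [F], [BF]). By 1) it is acyclic, which means that $\delta$ induces an isomorphism
$$\mathbf R\Gamma_f(\mathbb Q_p,V)\xrightarrow{\ \sim\ }C(V)[1].\tag{4.1}$$

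The Euler–Poincaré line is $\Delta_{\rm EP}(T)=\det^{-1}\mathbf R\Gamma_c(T)$, where the compactly supported complex sits in a triangle
$$\mathbf R\Gamma_c(T)\to C(T)\to T^+\oplus\bigoplus_{l\in S\setminus\{p\}}\mathbf R\Gamma_f(\mathbb Q_l,T).$$
Trivializing each $\det\mathbf R\Gamma_f(\mathbb Q_l,T)$ by the identity of $T^{I_l}$, we get $\Delta_{\rm EP}(T)=\det^{-1}C(T)\otimes\det T^+$. Next, (4.1) and the identity of $\mathbf D_{\rm cris}(V)$ give
$${\det}^{-1}C(V)\simeq\det\mathbf R\Gamma_f(\mathbb Q_p,V)\simeq{\det}^{-1}t_V.\tag{4.2}$$
The resulting map $\Delta_{\rm EP}(T)\to\det^{-1}t_V\otimes\det V^+$ is, by definition, $x\mapsto i_{\omega_N,\omega_B,p}(x)\,\omega_N^{-1}\otimes\omega_B$.

**Lemma 4.1.3.** *i) The cohomology of $C(V)$ is concentrated in degree $2$, and $\delta\circ\exp:D\to H^2(C(V))$ is an isomorphism. Moreover $\dim D=d_+$.*

*ii) Under the induced identification $\det^{-1}C(V)=\det^{-1}D$, the lattice $\det^{-1}C(T)$ is*
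$$E_p(V,1)\,\Omega_p\; i_{\omega_N,\omega_B,p}(\Delta_{\rm EP}(T))\cdot\omega_N^{-1}.$$

*Proof.* The first assertion is (4.1) combined with 2.1. Tate's global and local formulas show that the Euler characteristic of $C(V)$ is $-\dim V^-+\dim V=d_+$. This proves i).

Since $\omega_B=\Omega_p\omega_T$, the map (4.2) sends $\det^{-1}C(T)$ to $\Omega_p\, i_{\omega_N,\omega_B,p}(\Delta_{\rm EP}(T))\,\omega_N^{-1}$. Let $\eta$ be a basis of $\det\mathbf D_{\rm cris}(V)$. The second isomorphism in (4.2) sends $\eta\otimes(\eta\wedge\omega_N)^{-1}$ to $\omega_N^{-1}$. Passing to cohomology instead sends $\eta\otimes(d\eta\wedge\omega_N)^{-1}$ to $\omega_N^{-1}$. As $d\eta\wedge\omega_N=E_p(V,1)\,\eta\wedge\omega_N$, the identification in ii) is $E_p(V,1)$ times (4.2). $\square$

From now on we identify $H^2(C(V))$ with $D$. Thus $\delta:H^1(\mathbb Q_p,V)\to D$ has kernel $Z$ and satisfies $\delta\circ\exp=\mathrm{id}_D$.

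### 4.2. The module of $p$-adic $L$-functions

**4.2.1.** We recall Perrin-Riou's definition in the formulation of [Ben1, §4.3.1], with scalars extended from $\mathcal H$ to $\mathcal O$. Let $\mathbf R\Gamma_{{\rm Iw},h}$ be the Selmer complex of $\mathcal O\otimes_\Lambda T_\Lambda$ for the local condition $(\mathcal O\otimes D)[-1]$ given by $\mathrm{Exp}$. The line $\det^{-1}\mathbf R\Gamma_{{\rm Iw},h}$ has the $\Lambda$-structure
$$\Delta_{{\rm Iw},h}(N,T)={\det}_\Lambda^{-1}C(T_\Lambda)\otimes_{\mathbb Z_p}\det N .$$
If $\mathcal K\otimes\mathbf R\Gamma_{{\rm Iw},h}$ is acyclic, its canonical trivialization embeds $\Delta_{{\rm Iw},h}(N,T)$ in $\mathcal K$. The image is the module of $p$-adic $L$-functions, and we let $f(X)$ be a generator. Otherwise we put $f=0$. Finally,
$$L_{{\rm Iw},h}(T,N,s)=f(\chi(\gamma_1)^s-1).$$

**Proposition 4.2.2.** *There are $A\in\mathrm{End}_{\mathcal O}(\mathcal O\otimes D)$ and $\mu\in\mathcal O^\times$ with the following properties.*

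*i) $f=\mu\det A$.*

*ii) $\mu(0)\sim E_p(V,1)\,\Omega_p\; i_{\omega_N,\omega_B,p}(\Delta_{\rm EP}(T))$.*

*iii) $A=\delta_{\mathcal O}\circ\mathrm{Exp}$, for an $\mathcal O$-linear map $\delta_{\mathcal O}:\mathbf H\to\mathcal O\otimes D$ whose reduction modulo $X$ is $\delta\circ\mathrm{pr}$.*

*Proof.* Represent the perfect complex $\mathcal O\otimes_\Lambda C(T_\Lambda)$ by a minimal complex of finite free $\mathcal O$-modules, that is, one whose differentials vanish modulo $X$. Its terms reduce modulo $X$ to the groups $H^i(C(V))$. By Lemma 4.1.3 i), it consists of a single free module $M$ in degree $2$, with $M/XM=D$. Lift this identification to an isomorphism $M\simeq\mathcal O\otimes D$.

Let $\delta_{\mathcal O}:\mathbf H\to M$ be the map induced by $\delta$, and put $A=\delta_{\mathcal O}\circ\mathrm{Exp}$ on $\mathcal O\otimes D$. Then iii) holds by naturality of $\delta$, and
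$$\mathbf R\Gamma_{{\rm Iw},h}\simeq\big[\mathcal O\otimes D\xrightarrow{\ A\ }\mathcal O\otimes D\big]\qquad\text{in degrees 1 and 2.}$$

A generator of $\det^{-1}_\Lambda C(T_\Lambda)$ is a basis of $\det^{-1}M$, so it has the form $\mu\,\omega_N^{-1}$ with $\mu\in\mathcal O^\times$. The trivialization of the two-term complex sends $\omega_N\otimes\mu\,\omega_N^{-1}$ to $\mu\det A$. This gives i), including the case $\det A=0$. By base change, $\mu(0)\,\omega_N^{-1}$ generates $\det^{-1}C(T)$, so ii) is Lemma 4.1.3 ii). $\square$

### 4.3. Proof of Theorem 0.3

By Proposition 3.2.2, the columns of $A$ corresponding to $W$ are divisible by $X$. Define $B\in\mathrm{End}_{\mathcal O}(\mathcal O\otimes D)$ by $B=A$ on $D_{-1}$ and $B=X^{-1}A$ on $W$. Then $\det A=X^e\det B$, and it remains to compute the reduction $B_0\in\mathrm{End}(D)$ of $B$ modulo $X$.

For $a\in D_{-1}$, formula (2.2) gives
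$$B_0a=(h-1)!\,\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,a\ \in\ D_{-1}.$$

For $a\in W$ we have $B_0a=\delta(\mathrm{pr}\,y_a)$. Hence the class
$$z=\mathrm{pr}(y_a)-\exp(B_0a)$$
lies in $\ker\delta=Z$. By Propositions 3.2.1 and 3.2.2, it also lies in $H^1(\mathbf F_0)$, with
$$\rho_f(z)=\overline{B_0a},\qquad\rho_c(z)=(h-1)!\,c^{-1}a.$$
So (3.1) gives $\overline{B_0a}=(h-1)!\,c^{-1}\,\mathsf La$.

Thus, in the decomposition $D=D_{-1}\oplus W$,
$$B_0=(h-1)!\begin{pmatrix}\dfrac{1-p^{-1}\varphi^{-1}}{1-\varphi}&*\\[2mm]0&c^{-1}\mathsf L\end{pmatrix}.$$
Substitute $X=\chi(\gamma_1)^s-1=s\log\chi(\gamma)+O(s^2)$ in $f=\mu X^e\det B$. Since $c^{-1}\log\chi(\gamma)=(1-p^{-1})^{-1}$ and $\dim D=d_+$, we obtain $L_{{\rm Iw},h}(T,N,s)=\kappa s^e+O(s^{e+1})$ with
$$\kappa=\mu(0)\,(1-p^{-1})^{-e}\,(h-1)!^{\,d_+}\,\mathcal L(V,D)\,\det\Big(\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,\Big|\,D_{-1}\Big).$$
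Proposition 4.2.2 ii) turns this into the stated formula. Every factor other than $\mathcal L(V,D)$ is nonzero, so the order of vanishing is exactly $e$ if and only if $\mathcal L(V,D)\ne0$. $\square$
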